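\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Parallelogram functions: a short proof]{A short proof of the
March\'e--Wolff theorem on the parallelogram identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
March\'e and Wolff classified the complex-valued solutions of
$f(xy)+f(xy^{-1})=2f(x)+2f(y)$ on a finitely generated group, in terms of its
homology in degrees $1$ and $2$. We give a short proof of their theorem which
uses only linear algebra and the definition of these homology groups. It
applies to every group.

We also derive their two obstructions to deforming the trivial
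$\SL_2(\C)$-character from a single classical identity on traceless matrices.
\end{abstract}
\maketitle

\section{Introduction}

On an abelian group, the complex-valued solutions of the
{\em parallelogram identity}
\begin{equation}\label{eq:par}
  f(xy)+f(xy^{-1})=2f(x)+2f(y)
\end{equation}
are the quadratic forms. On a free group of rank $3$ there are others.
The equation was studied on general groups by de Place Friis and
Stetk{\ae}r~\cite{FS}, and it was solved on all finitely generated groups by
March\'e and Wolff~\cite{MW}. The purpose of this note is to give a simpler
proof of their result. We first state it, and then turn to its geometric
context.

\subsection{The space of solutions}

Let $\Gamma$ be a group and let $\mathcal{P}(\Gamma)$ be the space of maps
$f\colon\Gamma\to\C$ satisfying~\eqref{eq:par} for all $x,y\in\Gamma$.
It contains the space $\mathcal{Q}(\Gamma)$ of {\em quadratic forms}
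$x\mapsto b(x,x)$, where $b\colon\Gamma\times\Gamma\to\C$ is a morphism in each
variable. We extend every function on $\Gamma$ linearly to the group algebra
$\C[\Gamma]$, and we put
\[ \varepsilon_3(x,y,z)=(x-1)(y-1)(z-1)\in\C[\Gamma]. \]

Write $V=H_1(\Gamma,\C)=\Gamma^{\mathrm{ab}}\otimes\C$, and $\bar x\in V$ for
the class of $x\in\Gamma$. We identify the maps $\Gamma^n\to\C$ that are
morphisms in each variable with the $n$-linear forms on $V$. Let
$c\colon H_2(\Gamma,\C)\to\Lambda^2V$ be the transpose of the cup product,
written out in Equation~\eqref{eq:c} below, and set
\[ \mathcal{E}(\Gamma)=\left\lbrace \Phi\in(\Lambda^3V)^*\mid
  \Phi(v\wedge c(\xi))=0\text{ for all }v\in V,\ \xi\in H_2(\Gamma,\C)
  \right\rbrace. \]
For finitely generated $\Gamma$, the following statement
is~\cite[Theorem~1.1]{MW}.

\begin{theorem}\label{theo:main}
  For every group $\Gamma$, the map
  $\varepsilon_3^*\colon f\mapsto f\circ\varepsilon_3$ sends
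  $\mathcal{P}(\Gamma)$ to $\mathcal{E}(\Gamma)$, and the sequence
  \[ 0\longrightarrow\mathcal{Q}(\Gamma)\longrightarrow\mathcal{P}(\Gamma)
    \overset{\varepsilon_3^*}{\longrightarrow}\mathcal{E}(\Gamma)
    \longrightarrow 0 \]
  is exact.
\end{theorem}

Here is the idea. For $g\colon\Gamma\to\C$, put
\[ dg(x,y)=g(xy)-g(x)-g(y), \]
and call $g$ a {\em primitive} of $dg$. The condition
$\Phi\in\mathcal{E}(\Gamma)$ says that $\Phi(\cdot,\cdot,v)$ has a primitive
$g_v$ for each $v\in V$. A solution $f$ provides such primitives, namely the
functions $df(\cdot,z)$. In the other direction, primitives depending linearly
on $v$ provide the solution $f(x)=g_{\bar x}(x)$.

\subsection{Deformations of the trivial character}\label{ssec:introdef}

Suppose that $\Gamma$ is finitely generated. Let $A(\Gamma)$ be the coordinate
ring, possibly non-reduced, of $\Hom(\Gamma,\SL_2(\C))$, and let
$\rho\colon\Gamma\to\SL_2(A(\Gamma))$ be the tautological representation. The
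character variety is the spectrum of the ring of invariants
$B=A(\Gamma)^{\SL_2(\C)}$, which contains the traces $\tau(x)=\tr\rho(x)$.
Its Zariski tangent space at the trivial character is $\mathcal{P}(\Gamma)$,
see~\cite[Proposition~3.8]{Marche}. In~\cite[Theorem~1.4]{MW}, March\'e and
Wolff found two conditions that a tangent vector must satisfy in order to
extend to higher order. We give a short proof of this result too.

\begin{theorem}\label{theo:obs}
  Let $f\in\mathcal{P}(\Gamma)$. Suppose that there is a morphism of
  $\C$-algebras $\phi\colon B\to\C[t]/(t^{n+1})$ with
  $\phi(\tau(x))=2+tf(x)+O(t^2)$ for all $x\in\Gamma$.
  \begin{enumerate}
  \item If $n\geqslant2$, then $f\in\mathcal{Q}(\Gamma)$.
  \item If $n\geqslant3$, then this quadratic form has rank at most $2$.
  \end{enumerate}
\end{theorem}

\subsection{Remarks on earlier work}

{\bf 1.} The only proofs of Theorem~\ref{theo:main} that we know of are
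in~\cite{MW}. There, a seven-term identity shows that solutions are cubic, and
a formula for $f(a[b,c])-f(a)$, combined with Hopf's formula for $H_2$, gives
the homological condition. Solutions are then produced either by a formula
whose verification is left to the reader, or by means of Hopf's exact sequence,
an auxiliary central extension of $\Gamma^{\mathrm{ab}}$ and a universal
solution on this extension. None of these ingredients is needed below.
The shape of our solution is nevertheless due to March\'e and Wolff: in their
notation it is $\Phi(\widehat\theta(x)\wedge\bar x)$, which corresponds to
$g_v=\Phi(\widehat\theta\wedge v)$. The saving comes from working with the
scalar equations $dg_v=\Phi(\cdot,\cdot,v)$, in both directions of the proof.

{\bf 2.} The statement of Lemma~\ref{lem:cubic} predates~\cite{MW}, where it is
credited to Chenevier and to~\cite{FS}; the link with character varieties is
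also credited there to Chenevier. The last sign manipulation in our proof of
this lemma is the familiar reason why an anticommutative associative algebra
has zero cube, that is, the first case of the Nagata--Higman
theorem~\cite{Higman}. Computing modulo the kernel of a trace, as we do
implicitly, is standard for pseudo-characters, see~\cite{Chenevier}. The
functions $g_v$ are odd solutions of Jensen's equation
$g(xy)+g(xy^{-1})=2g(x)$, which were described by Stetk{\ae}r~\cite{Stetkaer}.
We do not rely on any of these results.

{\bf 3.} Section~\ref{sec:solve} holds word for word over any field of
characteristic different from $2$, homology being taken with coefficients in
that field. The paper~\cite{MW} also contains results on lifting deformations,
on \'etale maps and on smoothness, which we do not revisit.

\section{Solving the equation}\label{sec:solve}

Let $I\subset\C[\Gamma]$ be the augmentation ideal, spanned by the elements
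$x-1$. Since $(xy-1)-(x-1)-(y-1)=(x-1)(y-1)$, the following holds for every
$f\colon\Gamma\to\C$ and every $u\in\C[\Gamma]$:
\begin{equation}\label{eq:prim}
  \text{if}\quad g(x)=f\big((x-1)u\big),\quad\text{then}\quad
  dg(x,y)=f\big((x-1)(y-1)u\big).
\end{equation}
When $f(1)=0$ we have $f((x-1)(z-1))=df(x,z)$, and the case $u=z-1$ says that
\begin{equation}\label{eq:primz}
  df(\cdot,z)\ \text{ is a primitive of }\
  f\circ\varepsilon_3(\cdot,\cdot,z).
\end{equation}

\subsection{Solutions are cubic}

\begin{lemma}\label{lem:cubic}
  Let $f\in\mathcal{P}(\Gamma)$. Then $f(1)=0$ and $f\circ\varepsilon_3$ is an
  alternating trilinear form on $V$. This form vanishes if and only if
  $f\in\mathcal{Q}(\Gamma)$.
\end{lemma}

\begin{proof}
  In~\eqref{eq:par}, taking $x=y=1$ gives $f(1)=0$, and then taking $x=1$ gives
  $f(y^{-1})=f(y)$. In particular $f(xy^{-1})=f(yx^{-1})$, so exchanging $x$
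  and $y$ gives $f(xy)=f(yx)$. Thus the value of $f$ on a product in
  $\C[\Gamma]$ is invariant under cyclic permutation of the factors.

  Let $u\mapsto u^*$ be the linear extension of $x\mapsto x^{-1}$. It preserves
  $I$ and reverses products. Equation~\eqref{eq:par} now reads
  $f((x-1)(y^{-1}-1))=-f((x-1)(y-1))$, so that
  \[ f(uv^*)=-f(uv)\quad\text{for all }u,v\in I. \]
  By cyclic invariance, starring any one factor in a product of two or more
  elements of $I$ changes the sign of $f$. Hence, for $u,v,w\in I$,
  \begin{equation}\label{eq:swap}
    f(uvw)=-f(u(vw)^*)=-f(uw^*v^*)=-f(uwv).
  \end{equation}
  For $u,p,q,r\in I$, we apply~\eqref{eq:swap} with $(v,w)=(p,qr)$, then
  $(q,rp)$, then $(r,pq)$:
  \[ f(u\,pqr)=-f(u\,qrp)=f(u\,rpq)=-f(u\,pqr). \]
  So $f$ vanishes on $I^4$. By~\eqref{eq:prim} with $u\in I^2$, the map
  $f\circ\varepsilon_3$ is a morphism in its first variable. By cyclic
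  invariance and~\eqref{eq:swap}, it is trilinear and alternating.

  Finally, $df$ is symmetric, so~\eqref{eq:primz} shows that
  $f\circ\varepsilon_3=0$ if and only if $df$ is bilinear. In that case $f$ is
  quadratic, because~\eqref{eq:par} with $y=x$ gives $df(x,x)=2f(x)$.
  Conversely, if $f(x)=b(x,x)$ with $b$ bilinear, then
  $df(x,y)=b(x,y)+b(y,x)$ is bilinear.
\end{proof}

\subsection{The map $c$ and primitives}

In the bar complex (see~\cite[Chap.~II]{Brown}), $H_2(\Gamma,\C)$ is a quotient
of the space of $2$-cycles, which is the kernel of the linear map
\[ \partial\colon\C[\Gamma\times\Gamma]\to\C[\Gamma],\qquad
  \partial(x,y)=xy-x-y. \]
Note that $dg=g\circ\partial$. On the class of a cycle
$\xi=\sum_i\lambda_i(x_i,y_i)$, the map $c$ is given by
\begin{equation}\label{eq:c}
  c(\xi)=\frac12\sum_i\lambda_i\,\bar x_i\wedge\bar y_i.
\end{equation}
Indeed, for $\alpha,\beta\in H^1(\Gamma,\C)=V^*$, the class
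$\alpha\cup\beta=\frac12(\alpha\cup\beta-\beta\cup\alpha)$ takes on $\xi$ the
value $\frac12\sum_i\lambda_i(\alpha(x_i)\beta(y_i)-\beta(x_i)\alpha(y_i))$,
which is the value of $\alpha\wedge\beta$ on the right hand side
of~\eqref{eq:c}. Other conventions multiply $c$ by a non-zero constant and
give the same space $\mathcal{E}(\Gamma)$.

\begin{lemma}\label{lem:prim}
  Let $\Phi\in(\Lambda^3V)^*$ and $v\in V$. The map
  $(x,y)\mapsto\Phi(\bar x,\bar y,v)$ has a primitive if and only if
  $\Phi(v\wedge c(\xi))=0$ for all $\xi\in H_2(\Gamma,\C)$.
\end{lemma}

\begin{proof}
  View this map as a linear form on $\C[\Gamma\times\Gamma]$. It can be written
  $g\circ\partial$ if and only if it vanishes on $\ker\partial$.
  By~\eqref{eq:c}, its value on $\xi\in\ker\partial$ is
  $2\Phi(v\wedge c(\xi))$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

By Lemma~\ref{lem:cubic}, $\varepsilon_3^*$ maps $\mathcal{P}(\Gamma)$ to
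$(\Lambda^3V)^*$ with kernel $\mathcal{Q}(\Gamma)$. Its image lies in
$\mathcal{E}(\Gamma)$ by~\eqref{eq:primz} and Lemma~\ref{lem:prim}, since the
classes $\bar z$ span $V$.

Conversely, let $\Phi\in\mathcal{E}(\Gamma)$. Apply Lemma~\ref{lem:prim} to the
vectors of a basis of $V$ and extend by linearity. This gives functions
$g_v\colon\Gamma\to\C$, depending linearly on $v\in V$, such that
\begin{equation}\label{eq:g}
  g_v(xy)=g_v(x)+g_v(y)+\Phi(\bar x,\bar y,v).
\end{equation}
Taking $x=y=1$ and then $x=y^{-1}$, we get $g_v(1)=0$ and
$g_v(y^{-1})=-g_v(y)$. Now put
\[ f(x)=g_{\bar x}(x). \]
Then $f(1)=0$ and $f(y^{-1})=f(y)$. As $\Phi(\bar x,\bar y,\bar x+\bar y)=0$,
Equation~\eqref{eq:g} with $v=\bar x+\bar y$ reads
\[ f(xy)=f(x)+f(y)+g_{\bar y}(x)+g_{\bar x}(y). \]
The last two terms change sign when $y$ is replaced by $y^{-1}$, so $f$
satisfies~\eqref{eq:par}. The same formula gives
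$df(x,z)=g_{\bar z}(x)+g_{\bar x}(z)$, where the last term is a morphism in
$x$. Hence, by~\eqref{eq:primz} and~\eqref{eq:g},
\[ f\circ\varepsilon_3(x,y,z)=dg_{\bar z}(x,y)=\Phi(\bar x,\bar y,\bar z). \]
This completes the proof.\qed

\subsection{Two examples}

If $\Gamma$ is abelian, every $dg$ is symmetric, so no non-zero alternating
form has a primitive. Thus $\mathcal{E}(\Gamma)=0$ and all solutions are
quadratic.

If $\Gamma$ is free, the primitives can be written down for any
$\Phi\in(\Lambda^3V)^*$. For a word $x=s_1\cdots s_m$ in the generators and
their inverses, put $g_v(x)=\sum_{i<j}\Phi(\bar s_i,\bar s_j,v)$. This sum is
unchanged by the insertion of a pair $ss^{-1}$, and concatenating two words
gives~\eqref{eq:g}. The corresponding solution is
\[ f(x)=\sum_{i<j}\sum_k\Phi(\bar s_i,\bar s_j,\bar s_k)
  =\sum_{i<j<k}\Phi(\bar s_i,\bar s_j,\bar s_k), \]
because each set of three indices occurs three times in the double sum, with
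signs $+$, $-$, $+$. In rank $3$, with $\Phi$ the determinant, this is the
subword counting function of~\cite[Section~1.1]{MW}.

\section{The two obstructions}

\subsection{A Gram determinant}

The following lemma is the classical relation between triple products and
scalar products in dimension $3$ (see~\cite[Chap.~II]{Weyl}), written for the
trace form on $\mathfrak{sl}_2$.

\begin{lemma}\label{lem:gram}
  Let $M_1,M_2,M_3,N_1,N_2,N_3$ be traceless $2\times2$ matrices over a
  commutative $\C$-algebra. Then
  \[ \det\big(\tr(M_iN_j)\big)_{1\leqslant i,j\leqslant3}
    =-2\tr(M_1M_2M_3)\tr(N_1N_2N_3). \]
\end{lemma}

\begin{proof}
  The square of a traceless $2\times2$ matrix is scalar, so $\tr(M_1M_2M_3)$
  vanishes when two of the $M_i$ are equal. Both sides are therefore trilinear
  and alternating in the $M_i$, and likewise in the $N_j$. It suffices to
  compare them when both triples are the basis
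  \[ \begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
    \begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
    \begin{pmatrix}0&0\\1&0\end{pmatrix}, \]
  and then both are equal to $-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:obs}}

We use the notation of Section~\ref{ssec:introdef}, extend $\rho$ and $\tau$
linearly to $\C[\Gamma]$, and write $\Phi=f\circ\varepsilon_3$. For $u\in I$ we
have $\phi(\tau(u))=tf(u)+O(t^2)$. Let $M(u)=\rho(u)-\frac12\tau(u)\id$ be the
traceless part of $\rho(u)$.

Let $u,v,w\in I$. When we expand $\tr(M(u)M(v))$ and $\tr(M(u)M(v)M(w))$, we
find $\tau(uv)$ and $\tau(uvw)$ respectively, plus a linear combination of
products of at least two elements of $\tau(I)$. So these traces lie in $B$, and
$\phi$ sends them to $tf(uv)+O(t^2)$ and $tf(uvw)+O(t^2)$.

Given $x_1,x_2,x_3,y_1,y_2,y_3\in\Gamma$, apply $\phi$ to the identity of
Lemma~\ref{lem:gram} for $M_i=M(x_i-1)$ and $N_j=M(y_j-1)$. We obtain, in
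$\C[t]/(t^{n+1})$,
\begin{multline*}
  t^3\det\big(df(x_i,y_j)\big)+O(t^4)\\
  =-2\big(t\,\Phi(x_1,x_2,x_3)+O(t^2)\big)
     \big(t\,\Phi(y_1,y_2,y_3)+O(t^2)\big).
\end{multline*}
If $n\geqslant2$, take $y_i=x_i$. The coefficient of $t^2$ gives
$\Phi(x_1,x_2,x_3)^2=0$, so $\Phi=0$ and $f$ is quadratic by
Lemma~\ref{lem:cubic}.

The right hand side is then $O(t^4)$. If $n\geqslant3$, the coefficient of
$t^3$ gives $\det(df(x_i,y_j))=0$ for all $x_i,y_j\in\Gamma$. In a basis of $V$
made of classes of elements of $\Gamma$, all the $3\times3$ minors of the polar
form $\frac12df$ of $f$ thus vanish, and $f$ has rank at most~$2$.\qed

\end{document}
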